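\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\m{\mathfrak m}
\newcommand\sA{\mathsf A}
\newcommand\sH{\mathsf H}
\newcommand\Dsg{D_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand\uHom{\underline{\Hom}}
\newcommand\uhom{\underline{\hom}}
\newcommand\uExt{\underline{\Ext}}
\newcommand\uext{\underline{\ext}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
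\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newenvironment{rmk}{\smallskip\noindent\textbf{Remark}.}{\smallskip}
\newenvironment{exa}{\smallskip\noindent\textbf{Example}.}{\smallskip}

\title[Wall crossing on singular threefolds]{Hilbert schemes and stable pairs: wall crossing on singular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Stoppa and Thomas proved the DT/PT identity for Euler characteristics on every smooth projective threefold. It already fails on the quadric cone. We extend it to threefolds with ADE singularities, and more generally to Gorenstein terminal singularities having a small modification with at worst ADE singularities. Each sheaf is weighted by an explicit function of its class in the singularity category. The weight is $1$ on perfect sheaves; at an $A_2$ point it is a power of the golden ratio.

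For nodal threefolds we also prove an unweighted identity, between the open subschemes of perfect objects.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the relation between two compactifications of the space of curves in a complex projective threefold $X$, and what becomes of it when $X$ is singular.

Given $\beta\in H_2(X,\Z)$ and $m\in\Z$, let $I_m(X,\beta)$ be the Hilbert scheme of subschemes $Z$ of dimension at most one with $[Z]=\beta$ and $\chi(\O_Z)=m$. Let $P_m(X,\beta)$ be the space of stable pairs \cite{LP,PT} with the same invariants. These are pure one-dimensional sheaves $F$ with a section whose cokernel has finite length. (For singular $X\subset\PP^N$ we take the pairs on $\PP^N$ whose sheaf is an $\O_X$-module.) When $X$ is smooth, the main theorem of Stoppa and Thomas \cite{ST} is the identity of Euler characteristics
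\begin{equation}\label{ST}
\sum_me(I_m(X,\beta))\,t^m\ =\ \sum_ne(\Hilb^nX)\,t^n\cdot\sum_me(P_m(X,\beta))\,t^m .
\end{equation}
It rests on Serre duality and Riemann-Roch, and for singular $X$ it is false; see Section \ref{simplest}.

The first singularities to consider are the Gorenstein terminal ones. Among them are the \emph{simple} singularities $xy=g(z,v)$, with $g$ of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.

\begin{defn}\label{adm}
A Gorenstein terminal threefold singularity, with completed local ring $R$, is \emph{admissible} if there is a projective birational morphism $\pi\colon W\to\Spec R$ such that
\begin{itemize}
\item $\pi$ is an isomorphism off the closed point, and its closed fibre has dimension at most one,
\item $W$ has at worst simple singularities.
\end{itemize}
\end{defn}

So simple singularities are admissible, as are all those with a small resolution. So too is every isolated singularity $xy=g(z,v)$ for which each branch of $g$ is smooth or simple.

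We repair \eqref{ST} by giving each sheaf a weight $w(F)\in\R$. It is easiest to describe when the singularities are simple. The singularity category $\Dsg(R)=D^b(R)/\mathrm{Perf}(R)$ then has finitely many indecomposable objects $N$, each ending an Auslander-Reiten triangle with some middle term $E_N$. There is a unique positive function $\omega$ on its objects with
\begin{equation}\label{mesh}
\omega(Y\oplus Y')=\omega(Y)\omega(Y'),\quad\ \omega(Y[1])=\omega(Y),\quad\ \omega(N)^2=1+\omega(E_N),
\end{equation}
and $w(F)=\prod_p\omega(\widehat F_p)$. For instance, let $b$ be the eventual value of the Betti numbers of the completed stalk $\widehat F_p$. The factor at $p$ is $2^{b/4}$ at a node, and $\big(\frac{1+\sqrt5}2\big)^{b/4}$ at an $A_2$ point.

The general definition, which uses a choice of $\pi$ at each non-simple point, is in Section \ref{small}. In all cases $w$ is constructible and multiplicative, depends only on the classes of the $\widehat F_p$ in the singularity categories, and equals $1$ when $F$ is perfect. Form the weighted Euler characteristics
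$$
I_{m,\beta}:=e\big(I_m(X,\beta),w(\O_Z)\big),\qquad P_{m,\beta}:=e\big(P_m(X,\beta),w(F)\big),
$$
and the series $Z^I_\beta(X)=\sum_mI_{m,\beta}t^m$ and $Z^P_\beta(X)=\sum_mP_{m,\beta}t^m$.

\begin{thm}\label{main}
Let $X$ be a projective threefold with admissible singularities. Then
$$
Z^P_\beta(X)=\frac{Z^I_\beta(X)}{Z^I_0(X)}\,.
$$
\end{thm}

For smooth $X$ we have $w\equiv1$ and this is \eqref{ST}. As in \cite{ST}, the identity also holds one curve at a time. For a Cohen-Macaulay curve $C\subset X$, let $I_{n,C}$ be the weighted Euler characteristic of the space of $Z\supset C$ such that $\O_Z\to\O_C$ has kernel of length $n$. Let $P_{n,C}$ be that of the space of stable pairs with support $C$ and cokernel of length $n$.

\begin{thm}\label{local}
For $X$ as in Theorem \ref{main} and every Cohen-Macaulay curve $C\subset X$,
$$
I_{n,C}=P_{n,C}+I_{1,0}\,P_{n-1,C}+\ldots+I_{n,0}\,P_{0,C}.
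$$
\end{thm}

For nodes there is a second extension of \eqref{ST}, with no weights. Let $I^{perf}_m(X,\beta)$ and $P^{perf}_m(X,\beta)$ be the open subschemes on which $\O_Z$ and $F$ are perfect. They include curves through the nodes, local complete intersections for example. Write $M(t)=\prod_{n\ge1}(1-t^n)^{-n}$.

\begin{thm}\label{nodal}
Let $X$ be a projective threefold with only nodes, and $X^{sm}$ its smooth locus. Then
$$
\sum_me\big(I^{perf}_m(X,\beta)\big)t^m=M(t)^{e(X^{sm})}\sum_me\big(P^{perf}_m(X,\beta)\big)t^m.
$$
The same holds over each Cohen-Macaulay curve $C$, perfect or not.
\end{thm}

\begin{rmk}
One would like Theorem \ref{main} for all Gorenstein terminal singularities, and we do not achieve this. We do not know whether a suitable weight exists at a factorial singularity which is not simple, such as $xy=z^3+v^7$.
\end{rmk}

The main step is Theorem \ref{balance}, which compares the extensions of a sheaf by a $0$-dimensional sheaf with the extensions in the other direction. Near a singular point the two Ext groups have images in the singularity category which annihilate each other. Equation \eqref{mesh} is what makes two inclusion-exclusion formulae, one for each direction, agree.

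Identity \eqref{ST} is the topological version of a conjecture of Pandharipande and Thomas \cite{PT}. For Calabi-Yau threefolds it is due to Toda \cite{To}, and Bridgeland \cite{Br1} proved it there with Behrend weights. Gholampour and Kool \cite{GK} extended the local form of \eqref{ST} to higher rank, and there are motivic and K-theoretic versions in \cite{DR,KLT}. These all concern smooth threefolds. For the conifold, Szendr\H oi \cite{Sz} and Nagao and Nakajima \cite{NN} count objects on a noncommutative or small resolution. When $W$ is smooth our weight is the pushforward of such a count to $X$. But $A_{2k}$, $E_6$ and $E_8$, among others, have no crepant resolution.

Several ingredients are borrowed. Theorem \ref{balance} is modelled on the Behrend function identities of Joyce and Song \cite{JS}. The Hall algebra is Joyce's \cite{Jo}, and the identities in it and the use of regular elements are Bridgeland's \cite{Br1,Br2}. The last equation in \eqref{mesh} is the frieze relation of Caldero and Chapoton \cite{CC}, and \eqref{ueq} below has the form of the $u$-equations studied in \cite{AFPST}. Section \ref{IE} plays the part of the multiplication formulae of Palu \cite{Pa} and Keller, Plamondon and Qin \cite{KPQ}. Those assume a cluster tilting object, which our categories need not have.

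\section{Singularity categories and weights}

We write $\int_S\phi$ for the Euler characteristic of $S$ weighted by a constructible function $\phi$. Morphisms in a singularity category are underlined, and lower case denotes dimension. Modules are finitely generated, and MCM means maximal Cohen-Macaulay. We identify the singularity category of a Gorenstein ring, commutative or not, with its stable category of MCM modules \cite{Bu}.

\subsection{Simple singularities}\label{simple}
Let $\cC$ be a finite direct sum, possibly zero, of singularity categories of simple threefold singularities. We use the following standard facts \cite{Au,Ei,Kn,Yo}.
\begin{itemize}
\item $\cC$ is Hom-finite and Krull-Schmidt, with finitely many indecomposables, and $[2]\cong\mathrm{id}$.
\item There is a Serre duality $\uHom(Y,Y')\cong\uHom(Y',Y[2])^*$.
\item Each indecomposable $N$ has an Auslander-Reiten triangle $N[1]\to E_N\to N\to N[2]$. Hence for indecomposable $N'$,
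\begin{equation}\label{AR}
\uhom(N',N)+\uhom(N',N[1])-\uhom(N',E_N)=\delta_{N',N}+\delta_{N',N[1]}.
\end{equation}
\end{itemize}

Let $\mathsf V$ be the Euclidean space of $[1]$-invariant real functions on the set of indecomposables. We extend such functions additively to all objects. Define operators on $\mathsf V$ by
$$
(\sA f)(N)=f(E_N),\qquad(\sH f)(N)=\sum_{N'}\uhom(N',N)f(N').
$$
Then \eqref{AR} says that $(2-\sA)\sH=2$.

\begin{lem}\label{exist}
The operator $\sH$ is symmetric and positive definite, and \eqref{mesh} has a unique positive solution $\omega$.
\end{lem}

\begin{proof}
By Serre duality $\sH$ is symmetric, and therefore so is $\sA$. The positive function $\nu=\sH1$ satisfies $\sA\nu=2\nu-2$. Since $\sA$ has nonnegative entries, its operator norm for $\|f\|=\max|f|/\nu$ is less than $2$. So $\sH=2(2-\sA)^{-1}$ is positive definite.

For $f=\log\omega$, equation \eqref{mesh} reads $f=\frac12\log(1+\exp\sA f)$. The right hand side is a contraction for this norm, because $\log(1+\exp x)$ is $1$-Lipschitz.
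\end{proof}

\begin{exa}
A node has two indecomposables $S,S[1]$, with $E_S=0$. The category is semisimple and $\omega(S)=\sqrt2$. An $A_{2k}$ point has indecomposables $N_1,\ldots,N_k$, with $E_{N_j}=N_{j-1}\oplus N_{j+1}$, where $N_0=0$ and $N_{k+1}=N_k$. So
$$
\omega(N_j)=\sin\frac{(j+1)\pi}{2k+3}\Big/\sin\frac\pi{2k+3}\,.
$$
\end{exa}

Put $u_N=1-\omega(N)^{-2}=\omega(E_N)/\omega(N)^2\in(0,1)$. Then $(2-\sA)\log\omega=-\log u$, and applying $\sH$ gives
\begin{equation}\label{ueq}
\omega(Y)^{-2}=\prod_Nu_N^{\uhom(N,Y)}.
\end{equation}

By a \emph{functor} we will mean a contravariant linear functor from $\cC$ to finite dimensional vector spaces. Equivalently it is a module over the finite dimensional algebra $\underline{\End}(\bigoplus N)$. There is one simple functor $S_N$ for each indecomposable $N$. We write
$$
h_Y=\uHom(\ \cdot\ ,Y),\qquad u^U=\prod_Nu_N^{\dim U(N)}.
$$

\begin{lem}\label{cone}
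Let $Y'\to Y\to Y''\to Y'[1]$ be an exact triangle, and $U\subset h_Y$ the image of $h_{Y'}$. Then $\omega(Y'')=\omega(Y')\,\omega(Y)\,u^U$.
\end{lem}

\begin{proof}
The long exact sequence gives
\begin{equation}\label{les}
\uhom(N,Y'')=\dim(h_Y/U)(N)+\uhom(N,Y'[1])-\dim U(N[1]).
\end{equation}
Substitute this in \eqref{ueq} and use $u_{N[1]}=u_N$.
\end{proof}

We also need a case of the well known vanishing of Herbrand differences.

\begin{lem}\label{herbrand}
Let $B$ be a bounded complex over a simple singularity, with cohomology of dimension at most one. Then $\uhom(N,B)=\uhom(N,B[1])$ for all $N$.
\end{lem}

\begin{proof}
Represent $N$ by an MCM module of rank $r$, given by an $n\times n$ matrix factorisation $(\phi,\psi)$ of the equation $f$. The difference of the two sides is additive in exact triangles, so we may assume $B$ is a module. The two sides are then the lengths of the cohomology of the periodic complex $B^n\rightleftarrows B^n$ defined by the transposes of $\phi,\psi$. They agree if $B$ has finite length.

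This leaves the case that $B$ is the normalisation of an integral curve, a discrete valuation ring. Over its fraction field $\phi,\psi$ have ranks $n-r,r$, since the singularity is isolated. The two lengths are the valuations of the ideal of $(n-r)$-minors of $\phi$ and the ideal of $r$-minors of $\psi$. But $\psi=f\phi^{-1}$, and $\det\phi$ is a unit times $f^r$. So these ideals are equal, by Jacobi's formula for the minors of an inverse.
\end{proof}

\subsection{Small modifications}\label{small}
Fix $\pi\colon W\to\Spec R$ as in Definition \ref{adm}, taking $\pi=\mathrm{id}$ if $R$ is regular or simple. Van den Bergh \cite[Section 3]{VdB} constructs an MCM module $G=R\oplus G_1\oplus\ldots\oplus G_r$ with the following properties (see also \cite[Section 4]{IW}).
\begin{itemize}
\item The algebra $\Lambda=\End_R(G)$ is MCM over $R$, and a tilting bundle gives an $R$-linear equivalence $D^b(W)\simeq D^b(\Lambda)$.
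\item The indecomposable projective right $\Lambda$-modules are $\Hom(G,R)$ and the $\Hom(G,G_i)$. The classes $\det G_i$ form a basis of $\operatorname{Pic}W\subset\Cl(R)$.
\end{itemize}
If $\pi=\mathrm{id}$ then $\Lambda=G=R$. In general $\Hom_R(\Lambda,R)\cong\Lambda$ as bimodules \cite[Section 2]{IR}, so $\Lambda$ is Gorenstein.

By \cite[Section 3]{IW}, taking completed stalks identifies the idempotent completion of $\Dsg(W)$ with $\bigoplus_x\Dsg(\widehat\O_{W,x})$. Since $R$ is complete, $\Dsg(\Lambda)$ is already idempotent complete. So Section \ref{simple} applies to
$$
\cC:=\Dsg(\Lambda)\simeq\bigoplus_{x\in\operatorname{Sing}W}\Dsg(\widehat\O_{W,x}),
$$
and every $\Lambda$-module has a weight $\omega$. A $\Lambda$-module of dimension at most one corresponds to a complex on $W$ with support of dimension at most one, so it satisfies the conclusion of Lemma \ref{herbrand}.

Let $\varepsilon\in\Lambda$ be the projection to the summand $R$. The exact functor $Y\mapsto Y\varepsilon$ from $\Lambda$-modules to $R$-modules has right adjoint $j=\Hom_R(G,\ \cdot\ )$, and $(jB)\varepsilon=B$. A \emph{lift} of $B$ is a submodule $\widetilde B\subset jB$ with $\widetilde B\varepsilon=B$. Lifts correspond to $\Lambda$-submodules of the finite length module $jB/(jB)\varepsilon\Lambda=\uHom_R(G,B)$, so they form a projective variety $\cL(B)$.

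\begin{defn}
The weight of an $R$-module $B$ is
$$
w(B)=\int_{\widetilde B\in\cL(B)}\omega(\widetilde B).
$$
The weight of a coherent sheaf $F$ on $X$ is $w(F)=\prod_{p\in X}w(\widehat F_p)$.
\end{defn}

Thus $w=\omega$ at a simple point. If $W$ is smooth then $w(B)$ is the integer $e(\cL(B))$.

\begin{lem}\label{props}
The function $w$ is multiplicative in direct sums and constructible in families of sheaves on $X$. The number $w(B)$ depends only on the class of $B$ in $\Dsg(R)$, and equals $1$ if $B$ is perfect.
\end{lem}

\begin{proof}
Scaling $A$ gives a $\C^*$-action on $\cL(A\oplus B)$ which preserves $\omega$ and has fixed locus $\cL(A)\times\cL(B)$. So $w$ is multiplicative.

Let $0\to P\to B'\to B\to0$ be exact, with $P$ of finite projective dimension. Then $\Ext^{>0}(G,P)=0=\uHom(G,P)$. So $0\to jP\to jB'\to jB\to0$ is exact, $jP$ is perfect, and every lift of $B'$ contains $jP$. Hence $w(B')=w(B)$. This lets us replace $B$ by an MCM approximation and then discard free summands, which proves the last sentence.

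Finally, completing a family over $\Spec D$ at $p$ gives a module over $R\,\widehat\otimes\,D$. If $D$ is a domain, any such module becomes $D$-flat after we shrink $\Spec D$ and complete again: apply generic freeness to its $\m$-adic associated graded module. So, after stratifying the base, any finite sequence of kernels, images and cokernels commutes with passage to fibres. In particular the varieties $\cL(\widehat F_p)$ form a projective family carrying a tautological family of lifts. On it the functions $\ext^1_\Lambda(N,\widetilde B)$, for $N$ an MCM $\Lambda$-module, are constructible for the same reason. They determine $\omega(\widetilde B)=\omega(\widetilde B[1])$ by \eqref{ueq}.
\end{proof}

\section{Wall crossing at a singular point}

\subsection{One embedded point}\label{simplest}
Let $C$ be a smooth curve through a singular point $p$ of a hypersurface. Its ideal needs three generators at $p$, so there is a $\PP^2$ of ways to add an embedded point there. Against this there is one stable pair $\O_X\to\O_C(p)$ and one point $p\in\Hilb^1X$. Since $3\ne1+1$, the unweighted identity fails. On the nodal quadric in $\PP^4$, for example, the lines through the vertex form $\PP^1\times\PP^1$. So for the class of a line the coefficients of $t^2$ in \eqref{ST} differ by $4$.

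Now take the $A_2$ point $f=xy+z^2+v^3$ and let $C$ be the $x$-axis. There is one indecomposable $N$, given by a $4\times4$ matrix factorisation. Let us try giving $N^{\oplus k}$ the weight $\gamma^k$, for some $\gamma>0$.

A minimal resolution over $\C[[x,y,z,v]]$ of total rank $2b$, with a system of homotopies for $f$, gives a $b\times b$ factorisation \cite{Ei}. So $4k\le b$, with equality exactly when no homotopy has a unit entry. Koszul resolutions give $k=2$ for $\O_p$ and $k=1$ for $\O_C$.

The points of the $\PP^2$ are the ideals $(\ell_1,\ell_2,\ell_3^2,x\ell_3)$, where the $\ell_i$ are a basis of $\langle y,z,v\rangle$. Their resolutions have total rank $16$. For $(y,z,v^2,xv)$ no homotopy has a unit entry, and $k=2$. For all the others $f$ is a minimal generator, so $k<2$. Also $k\ne0$, since $\O_C\not\cong\O_p[1]$ in $\Dsg$. So the identity we want at $p$ is
$$
2\gamma+\gamma^2=\gamma+\gamma^2\cdot\gamma .
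$$
This forces $\gamma^2=1+\gamma$, which is \eqref{mesh}.

\subsection{The general case}
For a weight function $\phi$, write
$$
\langle A,B\rangle_\phi=\int_{\eta\in\PP\Ext^1(A,B)}\phi\big(E(\eta)\big)\ -\ \hom(A,B)\,\phi(A)\phi(B),
$$
where $E(\eta)$ is the middle term of the extension $\eta$. We will prove the following.

\begin{thm}\label{balance}
Let $X$ have admissible singularities, and let $T,F$ be sheaves on $X$ with $\dim T=0$ and $\dim F\le1$. Then $\langle T,F\rangle_w=\langle F,T\rangle_w$.
\end{thm}

We first prove the analogue for $\Lambda$ and $\omega$. So until Section \ref{descend}, $T$ is a $\Lambda$-module of finite length and $F$ is a $\Lambda$-module of dimension at most one.

\subsection{Serre duality and Riemann-Roch}
By local duality $R\Hom_\Lambda(T,\Lambda)=R\Hom_R(T,R)=T^*[-3]$. For $Y\in D^b(\Lambda)$, the cone of the natural map
$$
Y\otimes^L_\Lambda R\Hom(T,\Lambda)\to R\Hom(T,Y)
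$$
computes $\uExt^*(T,Y)$ \cite[Section 6.2]{Bu}. So there is a long exact sequence, natural in $Y$,
\begin{equation}\label{tate}
\to\Ext^{3-i}(Y,T)^*\to\Ext^i(T,Y)\to\uExt^i(T,Y)\xrightarrow{\ \partial\ }\Ext^{2-i}(Y,T)^*\to
\end{equation}
Define $\tr\colon\uHom(T,T[2])\to\C$ by $\tr(x)=\partial(x)(\mathrm{id}_{T[2]})$.

\begin{lem}\label{SD}
The pairing $\tr(\xi\eta)$ between $\eta\in\uHom(T,Y)$ and $\xi\in\uHom(Y,T[2])$ is nondegenerate. If $L$ is the image of $\Hom(T,Y)$ in the first space, then the image of $\Hom(Y,T[2])$ in the second is $L^\perp$.
\end{lem}

\begin{proof}
By naturality $\partial(\eta)(\xi)=\tr(\xi\eta)$ for $\xi\in\Hom(Y,T[2])$. Nondegeneracy depends only on the class of $Y$ in $\cC$, so to check it we may take $Y$ to be an MCM module. Then $\Hom(T,Y)=\Ext^1(T,Y)=0$ by depth, so $\partial$ is an isomorphism for $i=0$. Since $\Ext^2(Y,T)=\uExt^2(Y,T)$, the pairing is nondegenerate. The second claim, for any $Y$, is now the exactness of \eqref{tate} at $\uHom(T,Y)$.
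\end{proof}

Our substitute for Riemann-Roch is the next lemma.

\begin{lem}\label{RR}
There is a function $\theta$ on isomorphism classes of objects of $\cC$, additive in direct sums, with the following properties. For any triangle and functor $U$ as in Lemma \ref{cone},
\begin{equation}\label{theta1}
\dim U(T)=\theta(Y)-\theta(Y'')+\theta(Y'[1]).
\end{equation}
For $Y=F[1]$ and $L$ as in Lemma \ref{SD},
\begin{equation}\label{theta2}
\theta(Y)=\dim L+\ext^1(F,T)-\hom(F,T)-\ext^1(T,F)+\hom(T,F).
\end{equation}
\end{lem}

\begin{proof}
The rank and determinant of $Y\varepsilon$ define an additive map from $D^b(\Lambda)$ to $\Q\oplus\Cl(R)_\Q$. It vanishes on modules of dimension at most one, and it sends the indecomposable projectives to independent vectors. So the function $\chi(T,\ \cdot\ )$ on perfect complexes extends to an additive function $\kappa\colon D^b(\Lambda)\to\Q$ vanishing on modules of dimension at most one. Put
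$$
\theta(Y)=\kappa(Y)+\sum_{i=0}^n(-1)^i\uext^i(T,Y)-\sum_{i\le n}(-1)^i\ext^i(T,Y),\qquad n\gg0.
$$
By \eqref{tate} the two kinds of Ext agree in high degrees, so $n$ is immaterial. The function $\theta$ is additive in direct sums and vanishes on perfect complexes.

Given a triangle $Y_1\to Y_2\to Y_3$ in $D^b(\Lambda)$, take alternating sums in the two truncated long exact sequences. The boundary terms in degree $n$ cancel, leaving
$$
\theta(Y_1)-\theta(Y_2)+\theta(Y_3)=\dim\ker\big(\uHom(T,Y_1)\to\uHom(T,Y_2)\big).
$$
Taking $Y_1$ perfect shows that $\theta$ descends to $\cC$. Taking $Y\to Y''\to Y'[1]$ gives \eqref{theta1}.

The alternating sum of \eqref{tate}, from $\uHom(T,Y)/L$ onwards, gives
$$
\theta(Y)=\kappa(Y)+\dim L+\sum_{i\le2}(-1)^i\ext^i(Y,T)-\sum_{i\le0}(-1)^i\ext^i(T,Y).
$$
For $Y=F[1]$ this is \eqref{theta2}.
\end{proof}

\subsection{Inclusion-exclusion in two directions}\label{IE}
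Fix $Y\in\cC$. In this section integrals are over the projective variety of subfunctors $U\subset h_Y$. Let $a_N(U)$ be the multiplicity of $S_N$ in the top of $U$, and $b_N(U)$ its multiplicity in the socle of $h_Y/U$. Treating the $u_N$ as independent variables for the moment, define
$$
c(U)=u^U\prod_N(1-u_N)^{b_N(U)},\qquad c'(U)=u^{h_Y/U}\prod_N(1-u_N)^{a_N(U)}.
$$

\begin{lem}\label{mobius}
For every $U_0\subset h_Y$ we have identities of polynomials in the $u_N$,
$$
\int_{U\supset U_0}c(U)=u^{U_0},\qquad\int_{U\subset U_0}c'(U)=u^{h_Y/U_0}.
$$
In particular $\int c=\int c'=1$.
\end{lem}

\begin{proof}
The subfunctors of a semisimple functor form products of Grassmannians. So $c(U)$ is the integral of $(-1)^{\mathrm{length}(U'/U)}u^{U'}$ over those $U'\supset U$ with $U'/U$ semisimple. Now fix $U'$ and integrate over $U\supset U_0$ first. We obtain $u^{U'}(1-1)^k$, where $k$ is the length of the top of $U'/U_0$. This vanishes unless $U'=U_0$. The second identity is dual.
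\end{proof}

Now give the $u_N$ their values from Section \ref{simple}.

\begin{lem}\label{equal}
We have $c=c'$. If $Y=F[1]$, then also
$$
\int c(U)\dim U(T)=\theta(Y).
$$
\end{lem}

\begin{proof}
The projective functor $h_N$ has top $S_N$. By Serre duality and $[2]\cong\mathrm{id}$ it is also injective, with socle $S_N$. Given $U$, choose a projective cover $h_{Y'}\to U$ and complete it to a triangle $Y'\to Y\to Y''\to Y'[1]$. Minimality of the cover makes $Y''\to Y'[1]$ a radical morphism, so it kills the socle of $h_{Y''}$. Thus $h_Y/U\subset h_{Y''}$ is an injective hull, and
$$
Y'=\bigoplus N^{\oplus a_N(U)},\qquad Y''=\bigoplus N^{\oplus b_N(U)}.
$$
Apply Lemma \ref{cone} to this triangle and to its rotation. Since $1-u_N=\omega(N)^{-2}$, we find
$$
c(U)=\frac1{\omega(Y')\,\omega(Y)\,\omega(Y'')}=c'(U).
$$

Next let $a,b,d,d'$ be the functions of $N$ obtained by integrating $a_N(U)$, $b_N(U)$, $\dim U(N)$ and $\dim(h_Y/U)(N)$ against $c$. Differentiate the polynomial identities $\int c=1$ and $\int c'=1$ with respect to $u_N$, and then specialise. With $y=u/(1-u)>0$, this gives
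$$
d=yb,\qquad d'=ya.
$$
For any function $f$ of $N$ put $f^+(N)=f(N)+f(N[1])$. Integrating the sum of \eqref{les} for $N$ and for $N[1]$ gives
$$
\sH(b-a)^+=(d'-d)^+=-y\,(b-a)^+.
$$
By Lemma \ref{exist} the operator $\sH+y$ is positive definite. Hence $a^+=b^+$ and $d^+=d'^+$.

When $Y=F[1]$, the function $d+d'=\uhom(\ \cdot\ ,Y)$ is $[1]$-invariant by Lemma \ref{herbrand}. Then $d^+=d+d'$, which says that $d(N[1])=d'(N)$. So $b(N[1])=a(N)$. It follows that $\theta(Y'')$ and $\theta(Y'[1])$ have the same integral against $c$, and we conclude by integrating \eqref{theta1}.
\end{proof}

\subsection{Comparing the extensions}

\begin{prop}\label{order}
We have $\langle T,F\rangle_\omega=\langle F,T\rangle_\omega$.
\end{prop}

\begin{proof}
Put $Y=F[1]$. A class $\eta\in\Ext^1(T,F)$ gives a morphism $\underline\eta\colon T\to Y$ in $\cC$. The image of $h_T\to h_Y$ lies in $U$ exactly when $\underline\eta\in U(T)$. So by Lemmas \ref{cone} and \ref{mobius},
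$$
\frac{\omega(E(\eta))}{\omega(T)\omega(F)}=u^{\im\underline\eta}=\int_{U:\ \underline\eta\in U(T)}c(U).
$$
A class $\xi\in\Ext^1(F,T)$ gives $\underline\xi\colon Y\to T[2]$. It kills $U$ exactly when $\underline\xi\in U(T)^\perp$. Indeed, if $\underline\xi x\ne0$ for some $x\in U(N)$, then Lemma \ref{SD} provides $x'\colon T\to N$ with $\tr(\underline\xi xx')\ne0$, and $xx'\in U(T)$. So
$$
\frac{\omega(E(\xi))}{\omega(T)\omega(F)}=u^{\im\underline\xi}=\int_{U:\ \underline\xi\in U(T)^\perp}c'(U).
$$

We integrate these over the two projective spaces, and change the order of integration. For fixed $U$, the $\eta$ which occur form a vector space of dimension
$$
\ext^1(T,F)-\dim L+\dim\big(L\cap U(T)\big).
$$
By Lemma \ref{SD}, the $\xi$ which occur form one of dimension
\begin{multline*}
\ext^1(F,T)-\dim L^\perp+\dim\big(L^\perp\cap U(T)^\perp\big)\\
=\ext^1(F,T)-\dim U(T)+\dim\big(L\cap U(T)\big).
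\end{multline*}
These dimensions are the Euler characteristics of the projectivisations. By Lemma \ref{equal} and \eqref{theta2}, therefore,
\begin{align}
\int_{\PP\Ext^1(T,F)}u^{\im\underline\eta}-\int_{\PP\Ext^1(F,T)}u^{\im\underline\xi}
&=\ext^1(T,F)-\ext^1(F,T)-\dim L+\theta(Y)\notag\\
&=\hom(T,F)-\hom(F,T).\label{key}
\end{align}
Multiplying by $\omega(T)\omega(F)$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{balance}}\label{descend}
Let $P_q$ be the virtual Poincar\'e polynomial, normalised so that $P_q(\C)=q$ and so that $q^{1/2}=1$ gives the Euler characteristic. For a constructible function $\phi$ on $S$, put $P_q(S,\phi)=\sum_\lambda\lambda\,P_q(\phi^{-1}(\lambda))$.

Let $A,B$ be $R$-modules of dimension at most one, one of them of finite length. The following two kinds of data are equivalent:
\begin{itemize}
\item[(i)] an extension $0\to B\to E\to A\to0$ and a lift $\widetilde E$ of $E$;
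\item[(ii)] lifts $\widetilde A,\widetilde B$ and an extension $0\to\widetilde B\to\widetilde E\to\widetilde A\to0$.
\end{itemize}
Given (i), take $\widetilde B=\widetilde E\cap jB$ and let $\widetilde A$ be the image of $\widetilde E$ in $jA$. Given (ii), take $E=\widetilde E\varepsilon$. The adjunction map $\widetilde E\to jE$ is injective because those of $\widetilde A$ and $\widetilde B$ are.

So the stacks of data (i) and (ii) have the same $\C$-points and stabilisers, and hence the same virtual Poincar\'e polynomial weighted by $\omega(\widetilde E)$. In both, the extensions between two fixed objects form the stack $[\Ext^1/\Hom]$, and we separate the zero class from the others. Stratify $\cL(A)\times\cL(B)$ by varieties $S_i$ over which $\Hom(\widetilde A,\widetilde B)$ and $\Ext^1(\widetilde A,\widetilde B)$ form vector bundles. Let $h_i$ be the rank of the first and $\PP_i$ the projectivisation of the second. Let $\cL_\PP$ be the family of varieties $\cL(E(\eta))$ over a stratification of $\PP\Ext^1(A,B)$. Then
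\begin{multline*}
q^{-\hom(A,B)}\Big(P_q\big(\cL(A\oplus B),\omega\big)+(q-1)P_q(\cL_\PP,\omega)\Big)\\
=\sum_iq^{-h_i}\Big(P_q(S_i,\omega\boxtimes\omega)+(q-1)P_q(\PP_i,\omega)\Big).
\end{multline*}
Differentiating at $q=1$ gives
\begin{multline*}
\langle A,B\rangle_w=\int_{\cL(A)\times\cL(B)}\langle\widetilde A,\widetilde B\rangle_\omega\\
+\frac d{dq}\Big|_{q=1}\Big(P_q\big(\cL(A)\times\cL(B),\omega\boxtimes\omega\big)-P_q\big(\cL(A\oplus B),\omega\big)\Big).
\end{multline*}
By Proposition \ref{order} the right hand side is symmetric in $A$ and $B$.

Finally let $T=\bigoplus_pT_p$ and $F$ be sheaves on $X$. Their Ext groups are the sums of those of the completed stalks. The torus scaling the $T_p$ acts on $\PP\Ext^1(T,F)$, preserving $w(E(\eta))$, with fixed locus $\coprod_p\PP\Ext^1(T_p,F)$. So
\begin{equation}\label{global}
\langle T,F\rangle_w=\sum_p\langle T_p,\widehat F_p\rangle_w\prod_{p'\ne p}w(T_{p'})\,w(\widehat F_{p'}),
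\end{equation}
and similarly for $\langle F,T\rangle_w$. We have just shown that these agree term by term. \hfill$\square$

\subsection{Nodes}
Let $w^{perf}$ be $1$ on perfect sheaves and $0$ on all others. It is constructible and multiplicative.

\begin{prop}\label{perf}
If $X$ has only nodes, Theorem \ref{balance} also holds for $w^{perf}$.
\end{prop}

\begin{proof}
As in \eqref{global} it is enough to work at one node, where $\Lambda=R$. By Lemma \ref{herbrand} we have $T\cong(S\oplus S[1])^{\oplus k}$ and $F\cong(S\oplus S[1])^{\oplus l}$ in $\cC$. A subfunctor of $h_{F[1]}$ is a pair of subspaces of $\C^l$, of dimensions $d_1,d_2$ say. Similarly $\underline\eta$ and $\underline\xi$ each have a pair of ranks $r_1,r_2$.

Let $s$ be a variable. The function $c$ at $u=(s,1-s)$ and the function $c'$ at $u=(1-s,s)$ both equal
$$
s^{d_1}(1-s)^{l-d_1}\cdot(1-s)^{d_2}s^{l-d_2}.
$$
The integral of $\dim U(T)=k(d_1+d_2)$ against this is $k(ls+l(1-s))=kl$. It does not depend on $s$, so it equals $\theta(F[1])$ by the case $s=\frac12$, which is Lemma \ref{equal}. The proof of \eqref{key} therefore gives
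$$
\int_{\PP\Ext^1(T,F)}s^{r_1}(1-s)^{r_2}-\int_{\PP\Ext^1(F,T)}(1-s)^{r_1}s^{r_2}=\hom(T,F)-\hom(F,T).
$$

An extension is perfect exactly when its class is an isomorphism in $\cC$, that is when $r_1=r_2=k=l$. If $k\ne l$, both sides of the desired identity vanish. If $k=l=0$, it is the formula above. If $k=l>0$, the coefficient of $s^{2k}$ in that formula shows that the perfect loci in the two projective spaces have the same Euler characteristic, as required.
\end{proof}

\section{Proof of the DT/PT wall crossing}

In this section $w$ is any multiplicative constructible weight with $w(0)=1$ which satisfies the conclusion of Theorem \ref{balance}.

\subsection{Hall algebra}
We use Joyce's Hall algebra \cite{Jo} of sheaves of dimension at most one on $X$. His construction applies to any projective scheme. The algebra is spanned over $\R(q^{1/2})$ by finite type stacks with affine stabilisers mapping to the stack of such sheaves. Classes are additive under stratification, and an affine bundle of rank $n$ multiplies a class by $q^n$. The associative product $U*V$ parameterises extensions with subsheaf from $U$ and quotient from $V$. Taking virtual Poincar\'e polynomials of the level sets of $w$ extends $P_q(\ \cdot\ ,w)$ to a linear map from the algebra to $\R(q^{1/2})$.

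Call an element \emph{regular} if it is a combination of classes of varieties, with coefficients having no pole at $q^{1/2}=1$. For regular $U$, let $e_w(U)$ be the value of $P_q(U,w)$ there.

\begin{lem}\label{poisson}
Let $U$ be a variety parameterising $0$-dimensional sheaves, and let $V$ be regular. Then $U*V$, $V*U$ and $\{U,V\}:=(U*V-V*U)/(q-1)$ are regular, and
$$
e_w(U*V)=e_w(V*U)=e_w(U)\,e_w(V),\qquad e_w\{U,V\}=0.
$$
\end{lem}

\begin{proof}
We argue as in \cite{Br2}, and may assume $V$ is a variety. The fibre of $U*V$ over $(T,F)\in U\times V$ is $[\Ext^1(F,T)/\Hom(F,T)]$ \cite[Section 5]{Jo}. Stratify $U\times V$ by varieties $S_i$ over which $\Hom$ and $\Ext^1$, in both directions, form vector bundles. Separating the split extensions from the rest gives
$$
U*V=\sum_iq^{-h_i}\big(S_i+(q-1)\PP_i\big),\qquad V*U=\sum_iq^{-h_i'}\big(S_i+(q-1)\PP_i'\big).
$$
Here $S_i$ carries the family $T\oplus F$, while $h_i=\hom(F,T)$ and $\PP_i\to S_i$ has fibre $\PP\Ext^1(F,T)$. For $h'_i$ and $\PP_i'$ exchange $T$ and $F$. This proves regularity. The first formula follows since $w$ is multiplicative, and
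$$
e_w\{U,V\}=\int_{U\times V}\big(\langle F,T\rangle_w-\langle T,F\rangle_w\big)=0.\qedhere
$$
\end{proof}

Let $g(t)=\sum_n\mathcal T_nt^n$, where $\mathcal T_n$ is the stack of sheaves of length $n$. Let $H=\sum_nH_nt^n$, where $H_n$ is $\Hilb^nX$ with its family of structure sheaves. Both series have constant term $1$. Sheaves of length $n$ with a section form a rank $n$ vector bundle over $\mathcal T_n$. Taking the image of the section gives
\begin{equation}\label{reineke}
g(qt)=H*g(t).
\end{equation}
This lets us control conjugation by $g$ directly.

\begin{lem}\label{conj}
Let $V$ be regular, and write $V(t)=g(t)*V*g(t)^{-1}=\sum_nV_nt^n$. Then each $V_n$ is regular, and $e_w(V_n)=0$ for $n>0$.
\end{lem}

\begin{proof}
By \eqref{reineke} we have $V(qt)*H=H*V(t)$. Take the coefficient of $t^n$ and divide by $q-1$. Writing $[n]=1+q+\ldots+q^{n-1}$, we get
$$
[n]\,V_n=\sum_{k=1}^n\Big(\{H_k,V_{n-k}\}-[n-k]\,V_{n-k}*H_k\Big).
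$$
For $n>0$ the polynomial $[n]$ does not vanish at $q=1$, while $[0]=0$. Both claims now follow by induction from Lemma \ref{poisson}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{local}}
Let $\mathcal I=\sum_mI_m(X,\beta)t^m$ and $\mathcal P=\sum_mP_m(X,\beta)t^m$, with the families $\O_Z$ and $F$. They are Laurent series with regular coefficients.

Consider all sheaves $F$ of class $\beta$, pure or not, with a section whose cokernel has finite length. We grade them by $\chi(F)$ and describe their stack in two ways, following \cite{Br1,ST}. The image of the section is some $\O_Z$, and $F$ is an arbitrary extension of a $0$-dimensional sheaf by it. On the other hand, dividing $F$ by its maximal $0$-dimensional subsheaf $T$ gives a stable pair. Since $H^1(T)=0$, the section of a stable pair lifts to every extension by $T$, and the lifts form an affine space modelled on $H^0(T)$. So
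$$
\mathcal I*g(t)=g(qt)*\mathcal P .
$$
By \eqref{reineke} this says that $\mathcal I=H*\big(g*\mathcal P*g^{-1}\big)$. Lemmas \ref{poisson} and \ref{conj} now give
\begin{equation}\label{final}
e_w(\mathcal I)=e_w(H)\,e_w(\mathcal P),
\end{equation}
which is Theorem \ref{main}.

In these two descriptions, the Cohen-Macaulay curve underlying $Z$ is the support of the stable pair. So we may fix this curve to be $C$ throughout, and obtain Theorem \ref{local}. \hfill$\square$

\subsection{Proof of Theorem \ref{nodal}}
By Proposition \ref{perf}, equation \eqref{final} and its version for fixed $C$ hold with $w=w^{perf}$. It remains to compute $e_w(H)$. The smooth locus contributes the factor $M(t)^{e(X^{sm})}$ by \cite{Ch}, so we must show that each node contributes $1$.

Write the node as $x_1x_2=x_3x_4$, with its action of $(\C^*)^3$. It is enough to show that no nonempty fixed subscheme $Z$ of finite length is perfect. Let $x_i$ also denote the character of that coordinate, and put $\lambda=x_1x_2=x_3x_4$. The coordinate ring has character $(1-\lambda)/\prod(1-x_i)$. If $\O_Z$ is perfect it has a finite graded free resolution, so $\operatorname{ch}(\O_Z)\prod(1-x_i)$ is divisible by $1-\lambda$.

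No $x_i$ is trivial on the subtorus $\lambda=1$, so $\operatorname{ch}(\O_Z)$ vanishes on that subtorus. Its value at the identity is the length of $Z$, and so $Z$ is empty. \hfill$\square$

\end{document}
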